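\documentclass[aps,prl,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathrm{E}}
\newcommand{\dd}{\mathrm{d}}

\begin{document}

\title{Universal fluctuations of nonlinear averages:\\
the limit laws and their domains of attraction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all limit laws of Kolmogorov-Nagumo averages of
independent, identically distributed observations, with necessary and
sufficient conditions for convergence. The averaging function is any
continuous, strictly increasing function bounded on one side, and the
distribution of the observations is arbitrary. The limits form two
explicit families, which join the totally skewed L\'evy laws to the laws
of extremes. The fluctuation curve of Naudts and Czachor is not among
them. The Bramwell-Holdsworth-Pinton curve occurs if and only if its
shape parameter is $1/2$ or $1$. Every other value, including $\pi/2$,
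is obtained from the R\'enyi maximum entropy distribution in a double
scaling limit.
\end{abstract}

\maketitle

A measurement on a large system usually returns an average over many
contributions. For the arithmetic mean of independent, identically
distributed contributions the possible limit shapes of the fluctuations
are the L\'evy-stable laws. For the largest contribution they are the
three Fisher-Tippett laws. This Letter gives the corresponding list for
the Kolmogorov-Nagumo average
\begin{equation}
M_N=\phi^{-1}(\bar Y_N),\qquad
\bar Y_N=\frac1N\sum_{i=1}^N\phi(A_i).
\label{kn}
\end{equation}
The $A_i$ are independent copies of an observable $A$, with values in an
interval on which $\phi$ is continuous and strictly increasing. We write
$Y=\phi(A)$ and $\psi=\phi^{-1}$. A nonconstant variable $Z$ is called a
limit law of $M_N$ if
\begin{equation}
Z_N=(M_N-\beta_N)/\sigma_N\Rightarrow Z
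\label{lim}
\end{equation}
for some constants $\beta_N$ and $\sigma_N>0$. The arrow denotes
convergence in distribution, and $\simeq$ will denote equality in
distribution up to a shift and a positive factor.

The question comes from the skewed curve which Bramwell, Holdsworth, and
Pinton (BHP) found both in turbulence and in a critical magnet
\cite{BHP}. It is commonly fitted by the probability density function
(PDF)
\begin{equation}
g_b(y)\propto\exp\big(b(y-e^y)\big)
\label{bhp}
\end{equation}
with $b=\pi/2$. Naudts and Czachor \cite{NC} proposed that the skewness
is caused by nonlinear averaging. They used
$\phi_{\alpha\rho}=\ln_\alpha\circ\exp_\rho$, where
$\ln_q x=(x^{1-q}-1)/(1-q)$, $\ln_1=\ln$, and $\exp_q$ is the inverse of
$\ln_q$. Maximizing an entropy, they obtained the two-power law
\begin{equation}
p(t)\propto
\big(1-a+a[\exp_\rho(\omega t)]^{1-\alpha}\big)^{-1/(1-\alpha)}.
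\label{pdf}
\end{equation}
A normal approximation for $\bar Y_N$ then led them, for $\rho=1$, to the
fluctuation curve
\begin{equation}
\tilde g(y)\propto\exp\big(y-\tfrac12d^2(e^y-1)^2\big).
\label{nc}
\end{equation}
This is an approximation at finite $N$. It becomes Gaussian when $N$
grows at fixed parameters, so it leaves open which skewed shapes can
survive the limit.

Later work supplies sufficient conditions for various limits. De Carvalho
\cite{dC} proved asymptotic normality of (\ref{kn}) for finite variance
and differentiable $\phi$. This has been extended to more general means
\cite{BB} and to complex $\phi$ \cite{AOO}. Schlather \cite{Sch}, Ben
Arous, Bogachev, and Molchanov \cite{BBM}, and Jan{\ss}en \cite{Jan}
interpolate between sums and extremes by letting a power or exponential
$\phi$ depend on $N$. Much earlier, Darling \cite{Dar} had found the
statistics of extremes in sums with slowly varying tails. Bertin and
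Clusel \cite{BC} obtain (\ref{bhp}) for every $b$ from sums of dependent
or nonidentical terms. Closest to our problem is the monograph of
Balkema \cite{Bal}, who relates the limit law of a sequence to that of a
monotone function of it, assuming that both exist. We assume no limit
law for $\bar Y_N$. The main point below is that (\ref{lim}) by itself
forces $Y$ to have a regular tail. No choice of $\phi$ can compensate
for an irregular one.

Our only hypothesis is that $Y$ is nonconstant and that
\begin{equation}
\E\,e^{-2s_0Y}<\infty\quad\hbox{for some }s_0>0 .
\label{hyp}
\end{equation}
It holds for every $A$ if $\phi$ is bounded below. This includes all
$\phi_{\alpha\rho}$ with $\alpha<1$, and every $\phi$ defined on the
time axis $[0,\infty)$. If $\phi$ is bounded above, one passes to $-A$
and $-\phi(-x)$.

Some notation is needed to state the result. A positive function $f$
varies regularly with exponent $k$ if $f(\lambda x)/f(x)\to\lambda^k$
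for all $\lambda>0$, and slowly if $k=0$. We say that $Y$ has
\emph{index} $\gamma\in[0,2)$ if $P(Y>y)$ varies regularly at infinity
with exponent $-\gamma$. It has index $2$ if $\E[Y^2;|Y|\le y]$ varies
slowly. Let $S_\gamma$ be the stable variable for which
$\ln\E\,e^{-\theta S_\gamma}$ equals $-\theta^\gamma$,
$\theta\ln\theta$, or $\theta^\gamma$, according as $0<\gamma<1$,
$\gamma=1$, or $1<\gamma\le2$. Let $W_\gamma$ be the value at
$x=S_\gamma$ of the rate function
$\sup_{\theta\ge0}(-\ln\E\,e^{-\theta S_\gamma}-\theta x)$. With
$x_\pm=\max(\pm x,0)$,
\begin{equation}
W_\gamma=\begin{cases}
(1-\gamma)(S_\gamma/\gamma)^{-\gamma/(1-\gamma)},&0<\gamma<1,\\
\exp(-1-S_1),&\gamma=1,\\
(\gamma-1)(S_\gamma/\gamma)_-^{\gamma/(\gamma-1)},&1<\gamma\le2.
\end{cases}
\label{Wg}
\end{equation}
For $\gamma=0$ let $W_0$ be exponential with mean one. Finally, for
$0<s\le s_0$ put
\begin{equation}
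\Lambda(s)=-\ln\E\,e^{-sY},\quad m=\Lambda',\quad R=\Lambda-sm .
\end{equation}
Thus $m(s)$ is the mean of $Y$ in the canonical ensemble with weight
$e^{-sY}$, and $R(s)$ is the relative entropy of that ensemble. As $s$
grows, $m$ decreases strictly from $\mu=\E Y\le\infty$ and $R$ increases
strictly from $0$. We can therefore define
\begin{equation}
v(r)=\psi(m(s))\quad\hbox{where }R(s)=r .
\end{equation}

The result is the following. \emph{Under (\ref{hyp}), the average $M_N$
has a limit law if and only if (I) or (II) holds.}

(I) \emph{$Y$ has an index $\gamma\in[0,1]$, and there are a real $q$
and a positive function $\sigma(r)$ such that}
\begin{equation}
\lim_{r\downarrow0}\frac{v(rw)-v(r)}{\sigma(r)}=-\ln_qw,\qquad w>0.
\label{erv}
\end{equation}
\emph{In this case}
\begin{equation}
Z\simeq-\ln_qW_\gamma .
\label{famI}
\end{equation}

(II) \emph{$Y$ has an index $\gamma\in(1,2]$, and
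$D(\epsilon)=\psi(\mu+\epsilon)-\psi(\mu-\epsilon)$ varies regularly at
$0$ with an exponent $k\ge0$. If $k>0$, then in addition
$[\psi(\mu+\epsilon)-\psi(\mu)]/D(\epsilon)$ tends to some $c\in[0,1]$.
In this case}
\begin{equation}
Z\simeq c\,(S_\gamma)_+^k-(1-c)(S_\gamma)_-^k
\label{famII}
\end{equation}
\emph{for $k>0$, and $Z\simeq\operatorname{sign}S_\gamma$ for $k=0$.
All the laws listed in (I) and (II) occur.}

For $\gamma=0$ formula (\ref{famI}) gives the three laws of extremes.
For $0<\gamma\le1$ and $q=1/\gamma$ it gives $S_\gamma$. For $k=1$ and
$c=1/2$ formula (\ref{famII}) gives the remaining $S_\gamma$, and the
central limit theorem of \cite{NC,dC} is the point $\gamma=2$ on this
line.

We turn to the consequences for the BHP curve. Besides the fit
(\ref{bhp}) there is an exact spin-wave law \cite{B01}. Up to sign and
scale it is the law of
\begin{equation}
Q=\sum_{n\in\mathbb Z^2\setminus\{0\}}(\xi_n^2-1)/|n|^2,
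\label{sw}
\end{equation}
with independent standard normal $\xi_n$. \emph{Whatever $\phi$ and $A$
are, subject to (\ref{hyp}), neither (\ref{nc}) with $0<d<\infty$ nor
(\ref{sw}) is a limit law, even after reflection. Up to reflection,
(\ref{bhp}) is a limit law if and only if $b=1/2$ or $b=1$.}

The list also locates the model (\ref{pdf}). Take $A=\omega t$ and
$\phi=\phi_{\alpha\rho}$, with $0<\alpha<1$ and $a,\rho>0$. The index is
$\gamma=\min\{2,\rho/(1-\alpha)\}$, and
\begin{equation}
Z\simeq\begin{cases}
S_\gamma,&\alpha+\rho\ge1,\\
S_\gamma^{(1-\rho)/(1-\alpha)},&\alpha+\rho<1 .
\end{cases}
\label{phase}
\end{equation}
The average decay time thus has Gaussian fluctuations exactly when
$\rho\ge2(1-\alpha)$. This boundary meets the threshold $\rho=2/3$ of
\cite{NC} on the diagonal $\alpha=\rho$.

The value $b=\pi/2$ can still be reached within the same model if the
parameters depend on $N$. Take the R\'enyi case $\rho=1$ with $0<a<1$,
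and put $\eta=1-\alpha$ and $u_0=a/[\eta(1-a)]$. \emph{If $\eta\to0$,
$u_0\to0$, and $N/\ln(1/u_0)\to b\in(0,\infty)$, then the law of}
\begin{equation}
y=\eta M_N+\ln(Nu_0/b)
\label{double}
\end{equation}
\emph{converges to (\ref{bhp}).} In this regime $p(t)$ is nearly flat up
to $\omega t\approx\eta^{-1}\ln(1/u_0)$. So $b$ is the mean number of
observations in an interval of length $1/\eta$, over which
$e^{\eta\omega t}$ changes by a factor $e$.

The rest of the Letter contains the proofs. We introduce a local index
$\gamma(s)$, show that its limit points can be read off from the left
tail of $Z$, and deduce that there is only one. Standard facts on
regular variation and stable laws are taken from \cite{BGT,Feller}. The
letter $C$ denotes a constant which may change from line to line.

Write $P_s$ and $\E_s$ for the canonical ensemble, and
$V(s)=-\Lambda''(s)$ for its variance. Then
$R(s)=\int_0^suV(u)\,\dd u$. The local index is the continuous function
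\begin{equation}
\gamma(s)=sR'(s)/R(s)=s^2V(s)/R(s).
\end{equation}
Put $U(s)=\E[Y_+^2e^{-sY}]$, and let $s\to0$. If $\E Y^2<\infty$, then
$V(s)$ has a positive finite limit. Otherwise $U(s)\to\infty$ and
$V(s)\sim U(s)$, because
$\E[Ye^{-sY};Y>y]^2\le P(Y>y)U(s)$ for every $y>0$. In both cases
\begin{equation}
V(u)\ge(1-o(1))V(s)\quad\hbox{uniformly in }u\le s .
\label{mono}
\end{equation}
It follows that
\begin{equation}
\gamma(s)\le2+o(1),\quad s^3\E_s|Y-m(s)|^3\le CR(s).
\label{third}
\end{equation}
For the second bound use
$\E_s|Y|^3\le C(1+U(s/2)/s)\le CV(s/2)/s$, and apply the first bound at
$s/2$.

We claim that
\begin{equation}
Y\hbox{ has index }\gamma\iff\lim_{s\to0}\gamma(s)=\gamma .
\label{index}
\end{equation}
This is clear for finite variance, so assume $V\sim U$. For $\gamma>0$,
Karamata's integral theorem shows that the right side holds if and only
if $U$ varies regularly with exponent $\gamma-2$. By his Tauberian
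theorem this means that $\E[Y^2;|Y|\le y]$ has exponent $2-\gamma$,
which is equivalent to the left side. For $\gamma=0$ the right side is
equivalent to slow variation of $R$, since (\ref{mono}) gives
$R(s)-R(s/2)\ge(3/8-o(1))s^2V(s)$. This in turn is equivalent to slow
variation of $\Lambda$. In one direction integrate
$(\Lambda/s)'=-R/s^2$. In the other, concavity gives
$s\Lambda'/\Lambda\to0$. Finally
$1-e^{-\Lambda(s)}=1-\E\,e^{-sY_+}+O(s)$, which varies slowly if and
only if $P(Y>y)$ does \cite[Cor.~8.1.7]{BGT}.

Next we estimate the probability of low values of $\bar Y_N$. The method
is exponential tilting, as used by Jain and Pruitt \cite{JP} for sums
without regularity assumptions. For $N$ observations the density of
$P_s$ with respect to $P$ is $e^{\ell(s)}$, where
$\ell(s)=N[\Lambda(s)-s\bar Y_N]$. Put
\begin{equation}
J(y)=\max_{0\le s\le s_0}[\Lambda(s)-sy],\quad X_N=NJ(\bar Y_N).
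\end{equation}
The function $J$ vanishes for $y\ge\mu$, decreases strictly for $y<\mu$,
and satisfies $J(m(s))=R(s)$. Fix $w>0$, take $N$ large, and choose $s$
with $NR(s)=w$. Then
\begin{equation}
\{X_N\ge w\}=\{\ell(s)\ge w\}=\{M_N\le v(w/N)\}.
\label{events}
\end{equation}
Since $\E\,e^{\ell(s)}=1$, we get
\begin{equation}
P(X_N\ge w)\le e^{-w}.
\label{upper}
\end{equation}
Under $P_s$ one has $\ell(s)=w+\sqrt{\gamma(s)w}\,\xi$, where $\xi$ is a
standardized sum of independent terms. Chebyshev's inequality for the
event $|\ell(s)-w|\le x$, together with $X_N\ge\ell(s)$, gives
\begin{equation}
P(X_N\ge w-x)\ge\big(1-\gamma(s)w/x^2\big)e^{-w-x}.
\label{cheb}
\end{equation}
Take $x=\sqrt{6w}$, so that the event has $P_s$-probability at least
$1/2$. For each $\epsilon>0$ there is then a $w_\epsilon$ such that
\begin{equation}
\liminf_N P(X_N\ge w)>e^{-(1+\epsilon)w},\qquad w\ge w_\epsilon .
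\label{lower}
\end{equation}
For $w\ge24$ the same event shows that
$\E[e^{\min(X_N,2w)};X_N\ge w/2]\ge1/2$. The integrand is a bounded
upper semicontinuous function of $X_N$, so the inequality passes to weak
limits. As $w$ is arbitrary, every subsequential limit $X$ of $X_N$
satisfies
\begin{equation}
\E\,e^{X}=\infty .
\label{div}
\end{equation}

A local form of (\ref{div}) reveals the index. It is an analogue, near
the boundary $s=0$, of Rissanen's formula for the integral of a
maximized likelihood \cite{Ris}. Suppose that $s_j\to0$,
$\gamma(s_j)\to\gamma\ge\delta>0$, $N_jR(s_j)\to w$, and
$X_{N_j}\Rightarrow X$. For continuous $f$ with compact support we claim
that
\begin{equation}
\E\Big[e^Xf\Big(\frac{X-w}{\sqrt w}\Big)\Big]
=\frac{\int f}{\sqrt{2\pi\gamma}}+o(1).
\label{local}
\end{equation}
Here $o(1)\to0$ as $w\to\infty$, uniformly over all such sequences, for
fixed $f$ and $\delta$.

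To see this, take $j$ large, drop it from the notation, and write $w$
and $\gamma$ for $NR(s)$ and $\gamma(s)$. By (\ref{third}) and the
Berry-Esseen theorem, the distribution function of $\xi$ under $P_s$ is
within $C\delta^{-3/2}w^{-1/2}$ of the normal one. By (\ref{third}) and
Taylor's formula, for bounded $t$,
\[
\ell\big(s+st/\sqrt{\gamma w}\big)
=\ell(s)+t\xi-\tfrac12t^2+O(w^{-1/2}).
\]
Since $\ell$ is concave, its maximum is
\[
X_N=w+\sqrt{\gamma w}\,\xi+\tfrac12\xi^2+O(w^{-1/2}),
\]
uniformly for bounded $\xi$. Moreover $X_N$ is a nondecreasing function
of $\xi$. Hence $f((X_N-w)/\sqrt w)$ vanishes for $\xi$ outside a
bounded interval which depends only on $f$ and $\delta$. The expectation
of $e^{X_N}f((X_N-w)/\sqrt w)$ under $P$ is therefore
$\E_s[e^{\xi^2/2}f(\sqrt\gamma\,\xi)]+o(1)$. Replacing $\xi$ by a normal
variable and letting $j\to\infty$ proves (\ref{local}).

We also need the limit of $X_N$ when the local index is nearly constant.
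Suppose that $s_j\to0$, $N_jR(s_j)\to1$, and
$\gamma(\theta s_j)\to\gamma$ locally uniformly in $\theta>0$. Then
\begin{equation}
X_{N_j}\Rightarrow W_\gamma .
\label{Xlim}
\end{equation}
Indeed, $N_jR(\theta s_j)\to\theta^\gamma$. Assume first that
$\gamma>0$. Put $T_j=N_js_j(\bar Y_{N_j}-m(s_j))$ and
$\Psi_j(\theta)=-\ln\E\,e^{-\theta T_j}$. Then $\Psi_j(1)\to1$,
$\Psi_j'(1)=0$, and $\Psi_j''(\theta)\to-\gamma\theta^{\gamma-2}$
locally uniformly. So $\Psi_j$ tends to
$\Psi=(\theta^\gamma-\gamma\theta)/(1-\gamma)$, or to
$\theta-\theta\ln\theta$ if $\gamma=1$, and
$T_j\Rightarrow T\simeq S_\gamma$. By (\ref{events}),
\[
P\big(X_{N_j}\ge N_jR(\theta s_j)\big)=P\big(T_j\le\Psi_j'(\theta)\big),
\]
which tends to $P(T\le\Psi'(\theta))=P(W_\gamma\ge\theta^\gamma)$. For
$\gamma=0$ we claim and use (\ref{Xlim}) only under the stronger
assumption $\gamma(s)\to0$. It then follows from (\ref{upper}) and from
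(\ref{cheb}) with arbitrarily small $x$.

We come to the central step: \emph{(\ref{lim}) implies that $\gamma(s)$
converges.} Let $G$ be the distribution function of $Z$, and put
\begin{equation}
h_N(w)=[v(w/N)-\beta_N]/\sigma_N .
\end{equation}
By (\ref{events}), $P(Z_N\le h_N(w))=P(X_N\ge w)$. By (\ref{upper}) and
(\ref{lower}) this stays away from $0$ and $1$, so $h_N(w)$ is bounded
in $N$. By Helly's theorem every subsequence of the decreasing functions
$h_N$ has a pointwise convergent subsequence. Let $\mathcal H$ be the
set of limits. Each $h\in\mathcal H$ satisfies
\begin{equation}
G(h(w)-)\le e^{-w},\qquad G(h(w))>e^{-(1+\epsilon)w},
\label{Gh}
\end{equation}
the second inequality for $w\ge w_\epsilon$. Any two
$h,\tilde h\in\mathcal H$ therefore obey
\begin{equation}
h((1+\epsilon)w)\le\tilde h(w),\qquad w\ge w_\epsilon .
\label{sand}
\end{equation}

Assume first that $Z$ has no atom at the left end of its support. By
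(\ref{Gh}) no element of $\mathcal H$ is then constant. Let
$h=\lim h_{N_j}$, and let $n$ be a positive integer. The function
$h_N(w)$ is an increasing affine image of $h_{nN}(nw)$. Pass to a
subsequence on which $h_{nN_j}$ converges to some $h^{(n)}\in\mathcal H$.
Both limits are nonconstant, so the affine maps converge too, and
$h(w)=c_nh^{(n)}(nw)+d_n$ with $c_n>0$. Now fix one $h_*\in\mathcal H$.
For large $n$, (\ref{sand}) gives
\[
h((1+\epsilon)w)\le c_nh_*(nw)+d_n\le h(w/(1+\epsilon)).
\]
Thus $c_nh_*(nw)+d_n\to h(w)$ at all continuity points of $h$. The
Fisher-Tippett-Gnedenko theorem, in its quantile form
\cite[Sec.~1.1]{dHF}, states that a finite nonconstant limit of this
kind, with $h_*$ nonincreasing, equals $z-c\ln_qw$ with $c>0$, and that
$q$ depends on $h_*$ only.

So $q$ is common to all $h\in\mathcal H$. The same holds for $c$.
Indeed, by (\ref{sand}),
$\tilde h(w)-\tilde h(2w)\ge h((1+\epsilon)w)-h(2w/(1+\epsilon))$ for
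large $w$. Dividing by $w^{1-q}$ and letting $\epsilon\to0$ gives
$\tilde c\ge c$, and the roles can be reversed. We rescale $\sigma_N$ so
that $c=1$. Then
\begin{equation}
h_N(w)=z_N-\ln_qw+o(1)
\label{hN}
\end{equation}
with a bounded sequence $z_N=h_N(1)$, which might still oscillate.

Let $z^+=\limsup z_N$. Along a subsequence with $z_N\to z^+-\Delta$, the
variables $X_N$ converge in law to a variable $X^\Delta$ with
$P(X^\Delta\ge u)=G(z^+-\Delta-\ln_qu)$ for $u>0$. In particular,
\begin{equation}
P(X^\Delta\ge u)=P(X^0\ge\tau(u)),\quad
\int_u^{\tau(u)}\frac{\dd x}{x^q}=\Delta .
\label{shift}
\end{equation}
If the last equation has no solution, (\ref{shift}) holds with
$\tau(u)=\infty$. There are three cases. If $q>0$, then
$\tau(u)\ge u+\Delta u^q$, and (\ref{upper}) gives
$P(X^\Delta\ge u)\le\exp(-u-\Delta u^q)$. This contradicts (\ref{div})
unless $\Delta=0$. If $q<0$, then $0\le\tau(u)-u\le\Delta u^q$, which
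tends to $0$ as $u\to\infty$. If $q=0$, then $\tau(u)=u+\Delta$.

Fix $f\ge0$ with $\int f=1$, and let $K(w)$ be the left side of
(\ref{local}) for $X=X^0$. This function does not depend on any
subsequence. Take sequences as in (\ref{local}), with
$z_{N_j}\to z^+-\Delta$. By (\ref{shift}), for large $w$ we may replace
$X^0$ in $K(w)$ by $\tau(X^\Delta)$. This changes the argument of $f$ by
$O(w^{-1/2})$. The effect of that change is $o(1)$, by uniform
continuity of $f$ and by (\ref{local}) for a test function with larger
support. Therefore
\begin{equation}
K(w)=o(1)+\frac1{\sqrt{2\pi\gamma}}\times
\begin{cases}1,&q\ne0,\\ e^\Delta,&q=0,\end{cases}
\label{K}
\end{equation}
with the same uniformity as in (\ref{local}).

Let $\gamma>0$ be a limit point of $\gamma(s)$, attained along $s_j$.
For each $w$ we can apply (\ref{K}) to a subsequence of
$N_j=\lfloor w/R(s_j)\rfloor$. If $q\ne0$ this gives
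$K(w)\to(2\pi\gamma)^{-1/2}$, so there is at most one positive limit
point. The limit points of the continuous function $\gamma(s)$ form an
interval in $[0,2]$. Hence $\gamma(s)$ converges.

For $q=0$ suppose that $\gamma(s)$ does not converge. Since $\Delta$ is
bounded, (\ref{K}) bounds the ratio of any two positive limit points.
The interval of limit points therefore does not contain $0$. Write
$g(r)=\gamma(s)$ for $r=R(s)$, and fix $\lambda>0$. Let $r_j\to0$, with
$g(r_j)\to\gamma$ and $g(\lambda r_j)\to\gamma'$. Apply (\ref{K}) at $w$
and at $\lambda w$, with the same subsequence of
$N_j=\lfloor w/r_j\rfloor$ and hence the same $\Delta$. One finds
\[
\gamma'/\gamma=\lim_{w\to\infty}[K(w)/K(\lambda w)]^2 .
\]
So $g(\lambda r)/g(r)$ converges as $r\to0$, and $g$ varies regularly.
Being bounded away from $0$ and $\infty$, it varies slowly.

Now take any $r_j\to0$ with $g(r_j)\to\gamma$, put
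$N_j=\lfloor1/r_j\rfloor$, and pass to a subsequence with
$z_{N_j}\to z^+-\Delta$. By the uniform convergence theorem,
$g(wr_j)\to\gamma$ locally uniformly in $w$. Thus (\ref{K}) holds for
all $w$ with this one sequence $N_j$, and
$\lim K=e^\Delta(2\pi\gamma)^{-1/2}$. Also (\ref{Xlim}) applies, because
$R(\theta s)/R(s)$ lies between $1$ and $\theta^3$ for small $s$. So
$X^\Delta$ has the law of $W_\gamma$. For two limit points
$\gamma_1>\gamma_2$ we conclude from (\ref{shift}) that
\[
P(W_{\gamma_1}\ge u)=P(W_{\gamma_2}\ge u+\kappa),\qquad u>0,
\]
with $\kappa=\frac12\ln(\gamma_1/\gamma_2)>0$. Then
$P(W_{\gamma_1}>0)\le e^{-\kappa}<1$, which requires $\gamma_1>1$. The
PDF of $S_{\gamma_1}$ is continuous and positive at $0$. By (\ref{Wg}),
$P(0<W_{\gamma_1}<u)$ is therefore of exact order $u^{1-1/\gamma_1}$ as
$u\to0$. But it equals $P(\kappa<W_{\gamma_2}<\kappa+u)=O(u)$. This
contradiction settles the case $q=0$.

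It remains to treat an atom at the left end, say $G(0-)=0$ and
$G(0)=p\in(0,1)$. The argument is modelled on the known link between
Spitzer's condition and stable attraction for one-sided walks
\cite{Don}. We begin with a compactness statement. Let $y_N$ be
thresholds, given along some subsequence, with
$\liminf P(\bar Y_N\le y_N)>0$. Chernoff's bound gives $NJ(y_N)\le C$,
so $\liminf y_N\ge\mu$. Since $\Lambda(s)<s\mu$ for $s>0$, the equation
$sy_N-\Lambda(s)=1/N$ has a root $s_N\to0$. Put
\begin{equation}
\chi_N(\theta)=N[\theta s_Ny_N-\Lambda(\theta s_N)].
\end{equation}
This function is convex, with $\chi_N(0)=0$, $\chi_N(1)=1$, and
$\chi_N\ge-C$. So $\chi_N'(1/2)$ is bounded, and so is $\chi_N''$ at
some point of $(0,1/2)$. By (\ref{mono}), a subsequence of $\chi_N$
converges on $(0,\infty)$ to a finite function $\chi$, with $\chi''$
bounded on $[1,\infty)$.

If $N'/N\to\lambda\in(0,\infty)$, the Laplace transform of
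$N's_N(\bar Y_{N'}-y_N)$ tends to $e^{\lambda\chi}$. Apply the
continuity theorem to the laws tilted by $e^{-x}$. It shows that the
derivatives of $\chi_N$ converge, and that $e^{\lambda\chi}$ is the
transform of a subprobability measure $F_\lambda$. It also shows that
all limit points of $P(\bar Y_{N'}\le y_N)$ lie in the interval
\begin{equation}
\big[F_\lambda((-\infty,0)),\,F_\lambda((-\infty,0])\big].
\label{port}
\end{equation}
The $F_\lambda$ form a convolution semigroup, so they are the laws of a
possibly killed L\'evy process. It has no negative jumps because
$\chi''$ is bounded at infinity. It is not a subordinator because
$\chi(1)>0$. If it is a pure drift without killing, then $F_\lambda$ is
the unit mass at $-\lambda$, and both ends of (\ref{port}) equal $1$ for
every $\lambda$. Otherwise it has killing, a Gaussian part, or positive
jumps, and both ends are less than $1$ for every $\lambda$.

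We return to (\ref{lim}). By (\ref{Gh}) and monotonicity, $h_N(w)\to0$
for $w>\ln(1/p)$. If $N'/N\to\lambda$, then comparing both $\beta_N$ and
$\beta_{N'}$ with $v(w/N)$ for a large $w$ gives
$\beta_{N'}-\beta_N=o(\sigma_N+\sigma_{N'})$. The ratio
$\sigma_{N'}/\sigma_N$ cannot tend to $0$ along a subsequence. To see
this, choose a continuity point $z>0$ of $G$ with $G(z)<1$, and put
$y_N=\phi(\beta_N+z\sigma_N)$. We would have
$P(\bar Y_N\le y_N)\to G(z)\in(0,1)$ and $P(\bar Y_{N'}\le y_N)\to1$,
against the alternative just found. By symmetry the ratio is also
bounded above.

These statements hold for all sequences $N'$, hence uniformly for $N'/N$
in compact subsets of $(0,\infty)$. On such a set, for fixed $z>0$, the
number $(\beta_N+z\sigma_N-\beta_{N'})/\sigma_{N'}$ eventually lies in
$[z/C,Cz]$. Letting $z$ decrease to $0$ slowly enough with $N$, we get
thresholds $y_N$ such that
$P(\bar Y_{\lfloor\lambda N\rfloor}\le y_N)\to p$ for all $\lambda>0$.

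Take any subsequential limit $\chi$ for these thresholds. For $x>0$ let
$\Phi(x)$ be the largest root of $\chi(\theta)=x$. For a L\'evy process
without negative jumps which is not a subordinator, the measure
$\int_0^\infty e^{-x\lambda}F_\lambda\,\dd\lambda$ is absolutely
continuous, with density $\Phi'(x)e^{\Phi(x)y}$ for $y<0$
\cite[Cor.~8.9]{Kyp}. (Killing only shifts $x$, and for a pure drift the
formula is immediate.) So the two ends of (\ref{port}) agree, and equal
$p$, for almost every $\lambda$. Integration gives
$\Phi'(x)/\Phi(x)=p/x$. As $\Phi(1)=1$, we find
$\chi(\theta)=\theta^{1/p}$, whatever the subsequence. Consequently
\begin{align*}
NR(\theta s_N)&=\theta\chi_N'-\chi_N\to(1/p-1)\theta^{1/p},\\
\gamma(\theta s_N)&=\theta^2\chi_N''/(\theta\chi_N'-\chi_N)\to1/p,
\end{align*}
locally uniformly in $\theta$. By the first line the intervals
$[s_N/2,2s_N]$ cover all small $s$. By the second, $\gamma(s)\to1/p>1$.
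This completes the central step. In view of (\ref{index}), $Y$ has an
index whenever $M_N$ has a limit law.

Conditions (I) and (II) now follow by convergence of types, in the
manner of \cite{Bal}. Let $\gamma\le1$. If (\ref{lim}) holds, there is
no atom at the left end, since that would force $\gamma>1$. So
(\ref{hN}) holds. This is (\ref{erv}) for $r=1/N$, and monotonicity
extends it to all $r$. Conversely, $X_N\Rightarrow W_\gamma>0$ by
(\ref{Xlim}), and $M_N=v(X_N/N)$ with probability tending to one. Since
(\ref{erv}) is locally uniform in $w$, it implies (\ref{famI}).

Let $\gamma>1$. The generalized central limit theorem gives
$(\bar Y_N-\mu)/\epsilon_N\Rightarrow S_\gamma$, where $\epsilon_N$
varies regularly with exponent $1/\gamma-1$. The PDF of $S_\gamma$ is
positive everywhere. Comparing quantiles, we see that (\ref{lim}) holds
if and only if $[\psi(\mu+\epsilon_Nx)-\beta_N]/\sigma_N$ tends to a
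finite nonconstant nondecreasing function $H(x)$ at its continuity
points. Then $Z$ has the law of $H(S_\gamma)$. Condition (II) implies
this convergence, with $\sigma_N=D(\epsilon_N)$ and
$\beta_N=\psi(\mu-\epsilon_N)$, and gives the stated limits.

Conversely, take $H$ right continuous and choose $N'$ with
$\epsilon_{N'}/\epsilon_N\to\lambda$. This gives
$H(\lambda x)=c(\lambda)H(x)+d(\lambda)$. The factor $c(\lambda)$ is
positive, measurable, and multiplicative, so it equals $\lambda^k$. If
$k\ne0$, composing two dilations in either order shows that $d(\lambda)$
is a multiple of $1-\lambda^k$. Up to a constant, $H$ is then
homogeneous of degree $k$, and boundedness near $0$ forces $k>0$. If
$k=0$, then $d(\lambda)$ is a multiple of $\ln\lambda$. Boundedness near
$0$ forces $d=0$, so $H$ is a step at $0$. In both cases
$D(\epsilon_Nx)/\sigma_N$ tends to a positive multiple of $x^k$. Since
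$D$ is monotone and $\epsilon_{N+1}/\epsilon_N\to1$, it varies
regularly. For $k>0$, convergence at $x=0$ and $x=\pm1$ gives the limit
$c$ in (II).

To realize (\ref{famI}), take a positive $Y$ of index $\gamma$ with
$\mu=\infty$, and put $\psi=-\ln_qJ$ and $A=\psi(Y)$. Then
$v(r)=-\ln_qr$. To realize (\ref{famII}), take a positive $Y$ of index
$\gamma$ and $\psi(\mu+x)=cx_+^k-(1-c)x_-^k+x|x|^k$. For $k=0$ take
$\psi(\mu+x)=\operatorname{sign}(x)/\ln(e+1/|x|)$. The classification is
proved.

We now compare (\ref{bhp}), (\ref{nc}), and (\ref{sw}) with the list.
Each of the three is unbounded on both sides, with one exponential tail
and one tail lighter than any exponential. For $Q$ the statements on the
left tail follow from $\sum|n|^{-2}=\infty$ and $\sum|n|^{-4}<\infty$.
For its right tail, the four terms with $|n|=1$ form a shifted
chi-square variable, and the rest has exponential moments of all orders
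below $1$. Dominated convergence gives $P(Q>z)\sim Cze^{-z/2}$.

A law in family (II) is bounded on one side, or has a power tail, or has
two tails whose logarithms are both of order $|z|^{2/k}$. A law in
family (I) is bounded on one side if $q\ne1$, and has a power tail if
$q=\gamma=1$. The only candidates are therefore $-\ln W_\gamma$ with
$\gamma<1$. By (\ref{Wg}), $P(W_\gamma<w)\sim Cw^{1-\gamma}$ as $w\to0$.
The exponential tail thus has no factor $z$, which excludes $Q$. By
(\ref{upper}), (\ref{lower}), and (\ref{Xlim}),
\begin{equation}
w\le-\ln P(W_\gamma\ge w)\le w+o(w),\quad w\to\infty .
\label{Wtail}
\end{equation}
For (\ref{bhp}) or (\ref{nc}) to occur, $W_\gamma$ must have the law of
$c_1e^{c_2y}$ with $c_1,c_2>0$, and (\ref{Wtail}) fixes both constants.
For (\ref{nc}) it forces $W_\gamma=d^2e^{2y}/2$. But then
$-\ln P(W_\gamma\ge w)=w-d\sqrt{2w}+O(\ln w)$, against (\ref{Wtail}).
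For (\ref{bhp}) it forces $W_\gamma=be^y$, which has the gamma PDF
$w^{b-1}e^{-w}/\Gamma(b)$. The behavior at $0$ gives $b=1-\gamma$. If
$\gamma>0$, the left side of (\ref{local}) is asymptotic to
$w^{b-1/2}\int f/\Gamma(b)$, so $b=1/2$. Both surviving values occur,
since $W_0$ is exponential and $W_{1/2}=1/(4S_{1/2})$ has the gamma law
with $b=1/2$.

Formula (\ref{phase}) needs only the generalized central limit theorem.
Under (\ref{pdf}) the variable $x=\exp_\rho(\omega t)$ has a PDF
asymptotic to $Cx^{-1-\rho}$. Hence
$P(Y>y)\sim Cy^{-\rho/(1-\alpha)}$. Also
$\psi'(y)=[1+(1-\alpha)y]^{(\alpha-\rho)/(1-\alpha)}$. For $\gamma\ge1$
the fluctuations of $\bar Y_N$ are small compared with its typical
value, so $\psi$ can be linearized. For $\gamma<1$ one has $\rho<1$,
$N^{1-1/\gamma}\bar Y_N\Rightarrow CS_\gamma$, and
$\psi(y)\sim Cy^{(1-\rho)/(1-\alpha)}$.

For (\ref{double}) put $u_i=u_0e^{\eta\omega t_i}$, $i=1,\dots,N$, so
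that $be^y=\sum_iu_i$. By (\ref{pdf}) each $u_i$ has the PDF
$(1+\eta u)^{-1/\eta}/(Bu)$ on $u>u_0$, where $B$ is a normalizing
constant. For $\eta\le1$ one has
$e^{-u}\le(1+\eta u)^{-1/\eta}\le(1+u)^{-1}$. Hence
$B=\ln(1/u_0)+O(1)$, and dominated convergence gives
\[
B\,\E(1-e^{-\theta u_i})\to
\int_0^\infty(1-e^{-\theta u})e^{-u}\frac{\dd u}{u}=\ln(1+\theta).
\]
The integral is the usual L\'evy representation of the gamma law. The
Laplace transform of $\sum_iu_i$ therefore tends to $(1+\theta)^{-b}$,
and the law of $y$ tends to (\ref{bhp}).

To conclude, a fixed nonlinear average obeying (\ref{hyp}) has universal
fluctuations only if the averaged variable has a tail index, and the
possible curves are exactly those of (I) and (II). Such an average
cannot produce the BHP curve with $b=\pi/2$ from independent, identically
distributed observations. The R\'enyi distribution does produce it when
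its parameters scale with the number of observations. The classification
does not cover variables $\phi(A)$ which lack exponential moments on
both sides, and that case is left open.

\begin{thebibliography}{99}

\bibitem{BHP} S. T. Bramwell, P. C. W. Holdsworth, and J.-F. Pinton,
Nature {\bf 396}, 552 (1998); S. T. Bramwell {\it et al.}, Phys. Rev.
Lett. {\bf 84}, 3744 (2000).

\bibitem{NC} J. Naudts and M. Czachor, {\it Thermodynamic origin of
universal fluctuations and two-power laws}, arXiv preprint (August 2001).

\bibitem{dC} M. de Carvalho, Am. Stat. {\bf 70}, 270 (2016);
arXiv:2601.09659.

\bibitem{BB} M. Barczy and P. Burai, arXiv:1909.02968; M. Barczy and
Zs. P\'ales, arXiv:2112.05183.

\bibitem{AOO} Y. Akaoka, K. Okamura, and Y. Otobe, arXiv:2104.06110.

\bibitem{Sch} M. Schlather, Ann. Probab. {\bf 29}, 862 (2001).

\bibitem{BBM} G. Ben Arous, L. V. Bogachev, and S. A. Molchanov, Probab.
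Theory Relat. Fields {\bf 132}, 579 (2005).

\bibitem{Jan} A. Jan{\ss}en, Probab. Theory Relat. Fields {\bf 146}, 515
(2010).

\bibitem{Dar} D. A. Darling, Trans. Am. Math. Soc. {\bf 73}, 95 (1952).

\bibitem{BC} E. Bertin, Phys. Rev. Lett. {\bf 95}, 170601 (2005);
E. Bertin and M. Clusel, J. Phys. A {\bf 39}, 7607 (2006).

\bibitem{Bal} A. A. Balkema, {\it Monotone Transformations and Limit
Laws}, Mathematical Centre Tracts 45 (Amsterdam, 1973).

\bibitem{B01} S. T. Bramwell {\it et al.}, Phys. Rev. E {\bf 63}, 041106
(2001).

\bibitem{BGT} N. H. Bingham, C. M. Goldie, and J. L. Teugels,
{\it Regular Variation} (Cambridge University Press, 1987).

\bibitem{Feller} W. Feller, {\it An Introduction to Probability Theory
and Its Applications}, Vol. II, 2nd ed. (Wiley, 1971).

\bibitem{JP} N. C. Jain and W. E. Pruitt, Ann. Probab. {\bf 15}, 75
(1987).

\bibitem{Ris} J. Rissanen, IEEE Trans. Inf. Theory {\bf 42}, 40 (1996).

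\bibitem{dHF} L. de Haan and A. Ferreira, {\it Extreme Value Theory: An
Introduction} (Springer, 2006).

\bibitem{Don} D. J. Emery, Z. Wahrsch. Verw. Gebiete {\bf 31}, 125
(1975); R. A. Doney, J. Appl. Probab. {\bf 14}, 843 (1977).

\bibitem{Kyp} A. E. Kyprianou, {\it Fluctuations of L\'evy Processes with
Applications}, 2nd ed. (Springer, 2014).

\end{thebibliography}

\end{document}
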